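\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}
\newcommand{\seq}{\mathrel{\text{``$=$''}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Telescoping and strange identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lovejoy's four families of multisum strange identities, along with those of Zagier and Hikami. The $q$-Pascal rules show that the inner sums satisfy a first-order recurrence. This recurrence makes the truncated series telescope, and a bound on the boundary term gives the asymptotic expansion at roots of unity. The proof uses no Bailey pairs, summation theorems or infinite products.
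\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $p$ stand for $q$ or $q^2$, and let $A$ stand for $x^2$ or $x^2p$. We call a sequence $(f_n(x))_{n\geq 0}$ of rational functions of $x$ and $q$ a \emph{ladder} relative to $A$, with \emph{multiplier} $c=c(x)$, if
\begin{equation}\label{ladder}
(1-Ap^{n+1})f_{n+1}(x)-f_n(x)=c\,p^nf_n(xp)\qquad(n\geq 0).
\end{equation}
For example, the constant sequence $1$ is a ladder with multiplier $-Ap$. We shall see that this one recurrence accounts for several families of identities at roots of unity. As usual we write
\[
(z;p)_n=\prod_{j=0}^{n-1}(1-zp^j),\qquad \qbin{n}{j}_p=\frac{(p;p)_n}{(p;p)_j(p;p)_{n-j}},
\]
where the second symbol is $0$ unless $0\leq j\leq n$. An omitted base is $q$.

The prototype is Zagier's \emph{strange identity} \cite{Za},
\begin{equation}\label{Zagier}
\sum_{n\geq 0}(q)_n\seq-\frac12\sum_{n\geq 1}n\left(\frac{12}{n}\right)q^{(n^2-1)/24}.
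\end{equation}
The quotation marks are to be read as follows. Let $\zeta$ be a root of unity of order $N$, put $q=\zeta e^{-t}$, and consider a series $\sum_{n\geq0}(p;p)_nu_n(q)$ in which each $u_n$ is a rational function with no pole at $\zeta$. Its $n$th term vanishes to order at least $\lfloor n/N\rfloor$ at $t=0$, so the series defines a formal power series in $t$. A strange identity holds at $\zeta$ if this power series is the asymptotic expansion of the right-hand side as $t\to0^+$. In the multisums below $n=n_k$, and $u_n$ is the finite sum over the other indices.

Hikami \cite{Hi} extended \eqref{Zagier} by showing that for $0\leq a\leq k-1$,
\begin{equation}\label{Hikami}
\begin{aligned}
\sum_{n_1,\dots,n_k\geq 0}&(q)_{n_k}q^{n_1^2+\cdots+n_{k-1}^2+n_{a+1}+\cdots+n_{k-1}}\prod_{i=1}^{k-1}\qbin{n_{i+1}+\delta_{i,a}}{n_i}\\
&\seq-\frac12\sum_{n\geq 0}n\chi_{8k+4}^{(a)}(n)q^{\frac{n^2-(2k-2a-1)^2}{8(2k+1)}}.
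\end{aligned}
\end{equation}
Here $\chi_{8k+4}^{(a)}(n)$ is $1$ for $n\equiv\pm(2k-2a-1)$, is $-1$ for $n\equiv\pm(2k+2a+3)$, and is $0$ otherwise, the congruences being modulo $8k+4$. Identities of this kind lead to congruences and asymptotic formulas for Fishburn-type numbers \cite{AKL,GJKO,GKR}.

Lovejoy \cite{Lo} reproved \eqref{Hikami} with Bailey pairs and discovered the four families below. They are asserted at every root of unity where no denominator vanishes, and we have written this condition out in each case.

\begin{theorem}[Lovejoy {\cite[Theorem 1.1]{Lo}}]\label{main}
Let $k\geq1$ and $0\leq a\leq k-1$, and let $\zeta$ be a root of unity of order $N$.
\begin{itemize}
\item[($i$)] Let $\chi_{4k}(n)$ be $1$ for $n\equiv\pm(k-1)\pmod{4k}$, $-1$ for $n\equiv\pm(k+1)\pmod{4k}$, and $0$ otherwise. If $N$ is odd, then at $\zeta$ we have
\begin{equation}\label{family1}
\begin{aligned}
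\sum_{n_1,\dots,n_k\geq 0}&(q)_{n_k}\frac{q^{n_1^2+\cdots+n_{k-1}^2+n_1+\cdots+n_{k-1}}}{(-q)_{n_1}}\prod_{i=1}^{k-1}\qbin{n_{i+1}}{n_i}\\
&\seq-(1+\delta_{k,1})\sum_{n\geq 0}n\chi_{4k}(n)q^{\frac{n^2-(k-1)^2}{4k}}
\end{aligned}
\end{equation}
and, with $\chi_{8k-4}=\chi_{4(2k-1)}$,
\begin{equation}\label{family2}
\begin{aligned}
\sum_{n_1,\dots,n_k\geq 0}&(q^2;q^2)_{n_k}\frac{q^{2n_1^2+2n_1+\cdots+2n_{k-1}^2+2n_{k-1}}(q;q^2)_{n_1}}{(-q)_{2n_1+1}}\prod_{i=1}^{k-1}\qbin{n_{i+1}}{n_i}_{q^2}\\
&\seq-\frac{1+\delta_{k,1}}{2}\sum_{n\geq 0}n\chi_{8k-4}(n)q^{\frac{n^2-(2k-2)^2}{8k-4}}.
\end{aligned}
\end{equation}
\item[($ii$)] Let $\chi_{8k}^{(a)}(n)$ be $1$ for $n\equiv\pm(2k-2a-1)\pmod{8k}$, $-1$ for $n\equiv\pm(2k+2a+1)\pmod{8k}$, and $0$ otherwise. If $N\not\equiv2\pmod4$, then at $\zeta$ we have
\begin{equation}\label{family3}
\begin{aligned}
\sum_{n_1,\dots,n_k\geq 0}&(q^2;q^2)_{n_k}\frac{q^{2n_1^2+\cdots+2n_{k-1}^2+2n_{a+1}+\cdots+2n_{k-1}}}{(-q;q^2)_{n_1+\delta_{a,0}}}\prod_{i=1}^{k-1}\qbin{n_{i+1}+\delta_{i,a}}{n_i}_{q^2}\\
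&\seq-\frac12\sum_{n\geq 0}n\chi_{8k}^{(a)}(n)q^{\frac{n^2-(2k-2a-1)^2}{8k}}.
\end{aligned}
\end{equation}
\item[($iii$)] Let $\chi_{4k-2}^{(a)}(n)$ be $1$ for $n\equiv\pm(2k-2a-1)\pmod{4k-2}$ and $0$ otherwise. If $N$ is even, then at $\zeta$ we have
\begin{equation}\label{family4}
\begin{aligned}
\sum_{n_1,\dots,n_k\geq 0}&(q)_{n_k}\frac{q^{n_1^2+\cdots+n_{k-1}^2+n_{a+1}+\cdots+n_{k-1}}(-1)_{n_1+\delta_{a,0}}}{(q;q^2)_{n_1+\delta_{a,0}}}\prod_{i=1}^{k-1}\qbin{n_{i+1}+\delta_{i,a}}{n_i}\\
&\seq-\frac{1+\delta_{a,0}}{2}\sum_{n\geq 0}n\chi_{4k-2}^{(a)}(n)q^{\frac{n^2-(2k-2a-1)^2}{8(2k-1)}}.
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

The proof in \cite{Lo} rests on Slater's Bailey pair, the Bailey lemma and its limiting form, Bailey inversion, and a chain of lemmas that shift the parameter of a pair. For each family it then establishes an identity of Rogers--Ramanujan type and a ``sum of tails'' identity, whose extra terms must vanish to infinite order at $\zeta$. The later papers \cite{DL,LOS} also use Bailey pairs, to obtain the values of related series at roots of unity.

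Our proof of Theorem \ref{main} quotes nothing beyond the two $q$-Pascal rules. It makes two changes. First, we check the recurrence \eqref{ladder} in place of constructing a Bailey pair, and for each family this comes down to a one-line polynomial identity. Second, we truncate the series and bound a single boundary term, which removes the need for sums of tails and product identities.

Several ingredients come from earlier work. Inserting a variable $x$, using a first-order $q$-difference equation, and differentiating at $x=1$ is Zagier's strategy \cite{Za}, and his equation goes back to Euler's proof of the pentagonal number theorem (see \cite{An1}). Hikami \cite{Hi} obtained the corresponding equation for \eqref{Hikami} from the $q$-Pascal rules, by elimination in a system of difference equations in $k+1$ variables. The way $x$ enters our multisums, and the order in which the summations are built up, are taken from Lovejoy \cite{Lo}. Telescoping a single sum to get a functional equation is classical; see \cite{Fi}, or \cite{Su} for a recent instance. What we add is the observation that \eqref{ladder} survives each summation, and the estimate for the truncated series.

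Section 2 shows how a ladder yields a strange identity and deduces \eqref{Zagier}. Section 3 builds multisum ladders. These give \eqref{Hikami} in Section 4 and Theorem \ref{main} in Section 5. Section 6 contains some closing comments.

\section{Ladders and Zagier's identity}

We start with the telescoping.

\begin{lemma}\label{telescope}
Let $f$ be a ladder relative to $x^2p$ with multiplier $c$. For $M\geq0$ put
\[
S_M(x)=\sum_{n=0}^{M-1}(x;p)_{n+1}x^nf_n(x),\qquad G_M(x)=(xp;p)_Mx^M(1-x^2p^{M+1})f_M(x).
\]
Then
\begin{equation}\label{qdiff}
S_M(x)=(1-x^2p)f_0(x)-G_M(x)+xc\,S_M(xp).
\end{equation}
\end{lemma}

\begin{proof}
Let $U_n(x)=(x;p)_{n+1}x^nf_n(x)$. Since $x(1-xp^{n+1})=(1-x^2p^{n+1})-(1-x)$, we have
\[
(xp;p)_{n+1}x^{n+1}f_n(x)=G_n(x)-U_n(x).
\]
Multiplying \eqref{ladder} by $(xp;p)_{n+1}x^{n+1}$ therefore gives
\[
G_{n+1}(x)-G_n(x)+U_n(x)=xc\,U_n(xp).
\]
Now sum over $0\leq n<M$.
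\end{proof}

Two definitions will let us state the key lemma. Let $\eps=\pm1$, and let $m\geq1$ and $0\leq\mu\leq m$ be integers, with $\mu<m$ if $\eps=-1$. A ladder $f$ relative to $x^2p$ has \emph{type} $(\eps,m,\mu)$ if its multiplier and first term satisfy
\begin{equation}\label{type}
c=\eps x^{m-1}p^{(m+\mu)/2},\qquad (1-x^2p)f_0(x)=1+\eps x^{m-\mu}p^{(m-\mu)/2}.
\end{equation}
Here $p^{1/2}$ means $q$ when $p=q^2$, and $m-\mu$ is even when $p=q$.

Next let $\zeta$ be a root of unity, let $\omega$ be the value of $p$ at $q=\zeta$, and define the compact set
\[
K_\zeta=\{(x,q)=(\rho\,\omega^j,\sigma\zeta):\ j\in\mathbb Z,\ 0\leq\rho,\sigma\leq1\}.
\]
We call $f$ \emph{regular at $\zeta$} if each $f_n$ is a quotient of polynomials in $x$ and $q$ whose denominator has no zero on $K_\zeta$. In that case each $f_n$ and its $x$-derivative are bounded on $K_\zeta$.

\begin{lemma}\label{key}
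If $f$ is a ladder of type $(\eps,m,\mu)$ which is regular at $\zeta$, then at $\zeta$ we have
\begin{equation}\label{keyeq}
\sum_{n\geq0}(p;p)_nf_n(1)\seq-\frac{\kappa}{2}\sum_{n\geq0}n\psi(n)p^{\frac{n^2-\mu^2}{8m}},
\end{equation}
where $\kappa=1+\delta_{\mu,0}+\delta_{\mu,m}$ and
\[
\psi(n)=\begin{cases}
1,&\text{if $n\equiv\pm\mu\pmod{4m}$},\\
\eps,&\text{if $n\equiv\pm(2m-\mu)\pmod{4m}$},\\
0,&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $N$ be the order of $\zeta$. Fix $J\geq0$ and $M\geq(J+1)N$, and take $q=\zeta e^{-t}$ with $0<t\leq1$. For real $x\in[\frac12,1]$ and $r\geq0$ the point $(xp^r,q)$ lies in $K_\zeta$, where $S_M$, $G_M$ and $G_M'=\partial G_M/\partial x$ are bounded.

Put $Q(r)=r(mr+\mu)/2$. When \eqref{qdiff} is iterated $r$ times, the coefficient of $S_M(xp^r)$ is $\eps^rx^{mr}p^{Q(r)}$, which tends to $0$. Hence
\begin{align*}
x^{\mu/2}S_M(x)&=\sum_{r\geq0}\eps^rp^{Q(r)}x^{mr+\mu/2}\left(1+\eps x^{m-\mu}p^{(m-\mu)(r+1/2)}-G_M(xp^r)\right)\\
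&=\sum_{r\in\mathbb Z}\eps^rp^{Q(r)}x^{|2mr+\mu|/2}-\sum_{r\geq0}\eps^rp^{Q(r)}x^{mr+\mu/2}G_M(xp^r),
\end{align*}
where we used $Q(-r-1)=Q(r)+(m-\mu)(r+\frac12)$. These series and their termwise derivatives converge uniformly on $[\frac12,1]$. Since $(x;p)_{n+1}=(1-x)(xp;p)_n$, differentiating at $x=1$ gives
\begin{equation}\label{exact}
\sum_{n=0}^{M-1}(p;p)_nf_n(1)=-\frac12\sum_{r\in\mathbb Z}\eps^r|2mr+\mu|\,p^{Q(r)}+R,
\end{equation}
with
\[
R=\sum_{r\geq0}\eps^rp^{Q(r)}\Big(\big(mr+\tfrac{\mu}{2}\big)G_M(p^r)+p^rG_M'(p^r)\Big).
\]
If $n=|2mr+\mu|$, then $Q(r)=(n^2-\mu^2)/(8m)$ and $\eps^r=\psi(n)$. Each $n\geq1$ with $\psi(n)\neq0$ comes from exactly $\kappa$ values of $r$. So the first term on the right of \eqref{exact} is the right-hand side of \eqref{keyeq}.

It remains to bound $R$. At $x=p^r$ the factors of $(xp;p)_M$ are $1-p^{r+j}$ for $1\leq j\leq M$, and each has modulus at most $2$. At least $J+1$ of them have $N\mid r+j$, and these satisfy
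\[
|1-p^{r+j}|\leq 1-e^{-2(r+j)t}\leq2(r+M)t.
\]
Each term produced by the product rule retains at least $J$ of these small factors. Therefore $G_M(p^r)$ and $G_M'(p^r)$ are $O((r+1)^Jt^J)$, uniformly in $r$ and $t$. As $|p^{Q(r)}|\leq e^{-tr^2/2}$ for $r\geq0$, comparison with an integral gives
\begin{equation}\label{bound}
R=O\Big(t^J\sum_{r\geq0}(r+1)^{J+1}e^{-tr^2/2}\Big)=O\big(t^{J/2-1}\big).
\end{equation}
The left-hand side of \eqref{exact} is analytic at $t=0$, and its Taylor series agrees with the formal series in \eqref{keyeq} modulo $t^{J+1}$. Since $J$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{Zagier}]
With $p=q$, the sequence $f_n=1$ is a ladder relative to $x^2q$ with multiplier $-x^2q^2$. It has type $(-1,3,1)$ and is regular at every root of unity, so Lemma \ref{key} applies.
\end{proof}

\section{More on ladders}

There are two simple ways to make a new ladder from an old one.

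\begin{lemma}\label{moves}
Let $f$ be a ladder relative to $A$ with multiplier $c$.
\begin{itemize}
\item[($i$)] The sequence
\[
\widetilde f_n(x)=\sum_{j=0}^nA^jp^{j^2}\qbin{n}{j}_pf_j(x)
\]
is a ladder relative to $A$ with multiplier $Apc$, and $\widetilde f_0=f_0$.
\item[($ii$)] If $A=x^2$, then $(f_{n+1})_{n\geq0}$ is a ladder relative to $x^2p$ with multiplier $pc$.
\end{itemize}
\end{lemma}

\begin{proof}
Part ($ii$) is \eqref{ladder} with $n+1$ in place of $n$. For part ($i$), the $q$-Pascal rules
\[
\qbin{n+1}{j}_p=\qbin{n}{j}_p+p^{n+1-j}\qbin{n}{j-1}_p=p^j\qbin{n}{j}_p+\qbin{n}{j-1}_p
\]
give
\[
(1-Ap^{n+1})\qbin{n+1}{j}_p-\qbin{n}{j}_p=p^{n+1-j}(1-Ap^j)\qbin{n}{j-1}_p-Ap^{n+1+j}\qbin{n}{j}_p.
\]
Multiply by $A^jp^{j^2}f_j(x)$, sum over $j$, and replace $j$ by $j+1$ in the first sum on the right. This yields
\begin{align*}
(1-Ap^{n+1})\widetilde f_{n+1}(x)-\widetilde f_n(x)
&=Ap^{n+1}\sum_{j=0}^nA^jp^{j^2+j}\qbin{n}{j}_p\big((1-Ap^{j+1})f_{j+1}(x)-f_j(x)\big)\\
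&=Apc\,p^n\sum_{j=0}^n(Ap^2)^jp^{j^2}\qbin{n}{j}_pf_j(xp).
\end{align*}
The last sum is $\widetilde f_n(xp)$, because replacing $x$ by $xp$ turns $A$ into $Ap^2$.
\end{proof}

Iteration produces the multisums we need.

\begin{proposition}\label{multi}
Let $w$ be a ladder with multiplier $c$, and let $0\leq a\leq k-1$.
\begin{itemize}
\item[($i$)] If $w$ is relative to $x^2p$, then
\[
f_{n_k}(x)=\sum_{n_1,\dots,n_{k-1}\geq0}w_{n_1}(x)\prod_{i=1}^{k-1}x^{2n_i}p^{n_i^2+n_i}\qbin{n_{i+1}}{n_i}_p
\]
is a ladder relative to $x^2p$ with multiplier $(xp)^{2k-2}c$, and $f_0=w_0$.
\item[($ii$)] If $w$ is relative to $x^2$ and $w_0=1$, then
\[
f_{n_k}(x)=\sum_{n_1,\dots,n_{k-1}\geq0}w_{n_1+\delta_{a,0}}(x)\,p^{n_{a+1}+\cdots+n_{k-1}}\prod_{i=1}^{k-1}x^{2n_i}p^{n_i^2}\qbin{n_{i+1}+\delta_{i,a}}{n_i}_p
\]
is a ladder relative to $x^2p$ with multiplier $x^{2k-2}p^{2k-a-1}c$, and
\[
(1-x^2p)f_0=1+x^{2a}p^ac.
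\]
\end{itemize}
In both cases $f$ is regular at $\zeta$ whenever $w$ is.
\end{proposition}

\begin{proof}
For ($i$), apply Lemma \ref{moves}($i$) $k-1$ times with $A=x^2p$.

For ($ii$), first apply it $a$ times with $A=x^2$. This gives a ladder $g$ with multiplier $(x^2p)^ac$ and $g_0=1$, so \eqref{ladder} at $n=0$ reads $(1-x^2p)g_1=1+x^{2a}p^ac$. Now pass to $(g_{n+1})_{n\geq0}$ by Lemma \ref{moves}($ii$), and apply Lemma \ref{moves}($i$) another $k-1-a$ times with $A=x^2p$. The result is $f$. Its first term is $g_1$, and its multiplier is $(x^2p^2)^{k-1-a}\cdot p\cdot(x^2p)^ac$, as claimed.

Regularity is inherited because each $f_n$ is a finite combination of the $w_j$ with polynomial coefficients.
\end{proof}

\section{Hikami's identities}

\begin{proof}[Proof of \eqref{Hikami}]
Take $p=q$ and $w_n=1$, a ladder relative to $x^2$ with multiplier $-x^2q$. Proposition \ref{multi}($ii$) gives a ladder $f$ with multiplier $-x^{2k}q^{2k-a}$ and $(1-x^2q)f_0=1-x^{2a+2}q^{a+1}$. It has type $(-1,2k+1,2k-2a-1)$ and is regular at every root of unity. For this ladder \eqref{keyeq} is \eqref{Hikami}.
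\end{proof}

\section{Proof of Theorem \ref{main}}

For each family we name a ladder $w$ and pass it through Proposition \ref{multi}. The resulting series $\sum_{n\geq0}(p;p)_nf_n(1)$ is the left-hand side of the identity in question. We then read off the type from \eqref{type} and apply Lemma \ref{key}. Below, $\rho$ denotes a number in $[0,1]$.

\subsection{Proof of \eqref{family1}}
Let $p=q$ and $w_n=1/(-xq)_n$. Dividing
\[
(1-x^2q^{n+2})-(1+xq^{n+1})=-xq^{n+1}(1+xq)
\]
by $(-xq)_{n+1}$ shows that $w$ is a ladder relative to $x^2q$ with multiplier $-xq$. On $K_\zeta$ the factors of its denominators have the form $1+\rho\zeta^i$, and these are nonzero when $N$ is odd.

Proposition \ref{multi}($i$) gives the multiplier $-x^{2k-1}q^{2k-1}$ and $(1-x^2q)f_0=1-x^2q$. The type is $(-1,2k,2k-2)$, so $\kappa=1+\delta_{k,1}$. Here $\psi$ is supported on the even integers and $\psi(2n)=\chi_{4k}(n)$. Replacing $n$ by $2n$ on the right of \eqref{keyeq} gives \eqref{family1}. \qed

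\subsection{Proof of \eqref{family2}}
Let $p=q^2$ and $w_n=(q;q^2)_n/(-xq)_{2n+1}$. Multiplying
\[
(1-x^2q^{2n+4})(1-q^{2n+1})-(1+xq^{2n+2})(1+xq^{2n+3})=-q^{2n+1}(1+xq)(1+xq^2)
\]
by $(q;q^2)_n/(-xq)_{2n+3}$ shows that $w$ is a ladder relative to $x^2q^2$ with multiplier $-q$. As before, it is regular at $\zeta$ when $N$ is odd.

Proposition \ref{multi}($i$) gives the multiplier $-x^{2k-2}q^{4k-3}$ and $(1-x^2q^2)f_0=1-xq$. The type is $(-1,2k-1,2k-2)$, so $\kappa=1+\delta_{k,1}$ and $\psi=\chi_{8k-4}$. Thus \eqref{keyeq} is \eqref{family2}. \qed

\subsection{Proof of \eqref{family3}}
Let $p=q^2$ and $w_n=1/(-xq;q^2)_n$. Dividing
\[
(1-x^2q^{2n+2})-(1+xq^{2n+1})=-xq^{2n+1}(1+xq)
\]
by $(-xq;q^2)_{n+1}$ shows that $w$ is a ladder relative to $x^2$ with multiplier $-xq$. Since $\omega=\zeta^2$, on $K_\zeta$ the factors of its denominators have the form $1+\rho\zeta^i$ with $i$ odd. These are nonzero when $N\not\equiv2\pmod4$.

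Proposition \ref{multi}($ii$) gives the multiplier $-x^{2k-1}q^{4k-2a-1}$ and $(1-x^2q^2)f_0=1-(xq)^{2a+1}$. The type is $(-1,2k,2k-2a-1)$, so $\kappa=1$ and $\psi=\chi_{8k}^{(a)}$. Thus \eqref{keyeq} is \eqref{family3}. \qed

\subsection{Proof of \eqref{family4}}
Let $p=q$ and $w_n=(-1)_n/(x^2q;q^2)_n$. Multiplying
\[
(1-x^2q^{n+1})(1+q^n)-(1-x^2q^{2n+1})=q^n(1-x^2q)
\]
by $(-1)_n/(x^2q;q^2)_{n+1}$ shows that $w$ is a ladder relative to $x^2$ with multiplier $1$. On $K_\zeta$ the factors of its denominators have the form $1-\rho\zeta^i$ with $i$ odd, and these are nonzero when $N$ is even.

Proposition \ref{multi}($ii$) gives the multiplier $x^{2k-2}q^{2k-a-1}$ and $(1-x^2q)f_0=1+x^{2a}q^a$. The type is $(1,2k-1,2k-2a-1)$, so $\kappa=1+\delta_{a,0}$ and $\psi=\chi_{4k-2}^{(a)}$. Thus \eqref{keyeq} is \eqref{family4}, and Theorem \ref{main} is proved. \qed

\section{Conclusion}

We end with three comments. First, the link with Bailey pairs is that $f_n/(p;p)_n$ is the sequence $\beta_n$ of \cite{Lo}. Our sequences $w$ correspond to special cases of Slater's pair \cite{Sl}. The two operations in Lemma \ref{moves} are the actions on $\beta_n$ of a step along the Bailey chain \cite{An2} and of \cite[Lemma 3.4]{Lo}. The proof is shorter because the companion sequence $\alpha_n$ is never computed. The partial theta function appears by iterating \eqref{qdiff}.

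Second, the argument gives a little more than the theorem. The existence of the asymptotic expansions is part of what is proved. Moreover, by \eqref{bound}, if any of the multisums is restricted to $n_k<M$ with $M\geq N$, then it differs from its partial theta function by $O(t^{(\lfloor M/N\rfloor-3)/2})$ at $q=\zeta e^{-t}$.

Finally, \cite{Lo} contains results besides Theorem \ref{main}, namely the Rogers--Ramanujan type identities and sums of tails obtained along the way, and a further family stated in its last section. Our proof bypasses these and does not reprove them.

\end{document}
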